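\documentclass[a4paper,twoside]{amsart}
\usepackage{amsmath,amssymb,mathtools,a4wide,enumitem,hyperref}

\newtheorem{theorem}{\sc Theorem}[subsection]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{example}[theorem]{\sc Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand{\id}{\mathrm{Id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cop}{\mathrm{cop}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\pred}[1]{{^\star #1}}

\begin{document}

\title[The Larson--Sweedler theorem in arbitrary dimension]{The Larson--Sweedler Theorem in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Larson and Sweedler proved that a finite-dimensional bialgebra with a non-degenerate left integral is a Hopf algebra. We determine what remains of this result in arbitrary dimension. The statement itself fails over every field. However, a bialgebra with a left integral that is non-degenerate on just one side is a Hopf algebra if and only if its left integrals form a finite-dimensional space, if and only if it has a non-zero right integral. Thus, for these bialgebras, the uniqueness of integrals is equivalent to the existence of an antipode. We deduce that, for the integrals recently introduced by Ardizzoni, Menini and Saracco, the Larson--Sweedler theorem holds with no finiteness assumption. We also prove that a right antipode is two-sided as soon as there is a non-zero right integral, whereas a left integral is not enough. A final example answers a question of the same authors.
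\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A finite monoid whose counting measure is invariant under left translations is a group. The linear form of this remark is one of the basic results on Hopf algebras. Let $B$ be a bialgebra over a field $\Bbbk$. A functional $\lambda\in B^*$ is a \emph{left integral} if
\begin{equation}\label{eq:int}
b_1\lambda(b_2)=\lambda(b)1\qquad\text{for all } b\in B,
\end{equation}
and it is \emph{non-degenerate} if the bilinear form $(x,y)\mapsto\lambda(xy)$ is non-degenerate on both sides. The theorem of Larson and Sweedler \cite{LS} asserts that a finite-dimensional bialgebra has an antipode exactly when it has a non-degenerate left integral.

One half of this theorem has long been understood in arbitrary dimension. By work of Sweedler \cite{Sw}, Sullivan \cite{Su}, Radford \cite{Ra} and Lin \cite{Lin}, a non-zero left integral on a Hopf algebra is non-degenerate and unique up to scalars, and its existence forces that of a right integral and the bijectivity of the antipode. The other half, which produces the antipode, has been extended to projective bialgebras of finite rank \cite{Pa}, to finite-dimensional weak bialgebras \cite{Ve} and, recently, to bimonads on rigid categories \cite{CHR}. All these settings retain a form of finiteness. Without it, the closest result we know is due to Van Daele and Wang \cite{VDW}. It covers multiplier bialgebras too, but it assumes two non-degenerate integrals, a left and a right one.

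Ardizzoni, Menini and Saracco \cite{AMS} have proposed a different notion of integral for a bialgebra $B$. It lives in the pre-dual $\pred{B}=(B\oslash B)^*$ and it agrees with the classical one on Hopf algebras. They prove existence and uniqueness in the finite-dimensional case, a Maschke-type theorem, and a description of their integrals on certain one-sided Hopf algebras. It is natural to ask which integrals, old or new, detect an antipode when $B$ is infinite-dimensional.

We answer this question as follows. A non-degenerate left integral alone does not suffice (Proposition \ref{prop:counter}), and the obstruction is precisely the failure of uniqueness. Our main result, Theorem \ref{thm:main}, states that if $B$ has a left integral which is non-degenerate on at least one side, then
\[
B \text{ is a Hopf algebra}\iff \dim\textstyle\int_l B^*=1\iff\dim\int_l B^*<\infty\iff\int_r B^*\neq0 .
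\]
This is a converse of Sullivan's uniqueness theorem. For bialgebras it also improves on \cite{VDW}, since only one of the four one-sided non-degeneracy conditions is kept. As a consequence, the integrals of \cite{AMS} satisfy the Larson--Sweedler theorem in its original form: a bialgebra of any dimension is a Hopf algebra with a non-zero integral if and only if $\pred{B}$ contains a left integral whose restriction to $B$ is non-degenerate (Corollary \ref{cor:predual}).

Our second result concerns the one-sided Hopf algebras of Green, Nichols and Taft \cite{GNT}. A one-sided antipode is known to be two-sided on commutative, pointed or Noetherian bialgebras. In Theorem \ref{thm:onesided} we show that a right antipode is two-sided whenever there is a non-zero right integral, with no further hypothesis. The side of the integral cannot be changed.

The proof of the main theorem rests on a growth estimate. A left integral produces coinvariant tensors, which would be coevaluations if their supports were subcomodules. A finite-dimensional quotient of the regular comodule bounds, uniformly, the ratio between the dimension of such a support and that of the subcomodule it generates. Tensor powers then force this ratio to be one. Growth in tensor powers is used to prove rigidity, in the braided setting and by different arguments, by Etingof and Penneys \cite{EP} and by McRae \cite{McR}. The maps $p_V$ below come from \cite{AMS2}, and our counterexample is a specialisation of the left quantum group of Rodr\'iguez-Romo and Taft \cite{RT}, on which we construct a non-degenerate integral.

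We recall the classical facts in \S\ref{ssec:classical}, develop the comodule-theoretic tools in \S\ref{ssec:coinv} and \S\ref{ssec:growth}, and prove the main theorem in \S\ref{ssec:main}. In \S\ref{sec:cases} we treat one-sided Hopf algebras and the cosemisimple and weakly finite cases. The examples of \S\ref{sec:examples} show that the hypotheses are needed, and they settle the question raised at the end of \cite[\S4]{AMS}.

\section{From integrals to antipodes}

The field $\Bbbk$ is arbitrary, and unadorned tensor products are over $\Bbbk$. We use Sweedler's notation without the summation sign. Comodules are right comodules unless stated otherwise, and tensor products of comodules carry the codiagonal coaction.

\subsection{The classical case}\label{ssec:classical}

Let $B$ be a bialgebra. We write $\int_lB^*$ for the space of functionals satisfying \eqref{eq:int}. We write $\int_rB^*$ for the space of \emph{right integrals}, that is, of colinear maps $B\to\Bbbk$. A functional $\lambda$ is \emph{right faithful} if $\lambda(xB)=0$ implies $x=0$, and \emph{left faithful} if $\lambda(Bx)=0$ implies $x=0$. If $\lambda$ is right faithful, then every functional on a finite-dimensional subspace of $B$ is the restriction of some $\lambda(-\,y)$, with $y\in B$.

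The following elementary facts will be used freely.
\begin{itemize}[leftmargin=*]
\item The multiplication of $B$ is colinear, and a coinvariant element $b\in B$ equals $\varepsilon(b)1$.
\item A right coideal of $B$ on which $\varepsilon$ vanishes is zero.
\item If $W$ is a comodule and $f\in W^*$, then $w\mapsto f(w_0)w_1$ is a colinear map $W\to B$.
\item If $e\in V\otimes W$ is coinvariant, then inserting $e$ at any place of a tensor product of comodules is a colinear map.
\item $B$ is a Hopf algebra if and only if the \emph{Galois map} $x\otimes y\mapsto x_1\otimes x_2y$ is bijective.
\end{itemize}
The \emph{matrix} of a comodule with basis $v_1,\dots,v_n$ is the element $a\in M_n(B)$ defined by $\rho(v_j)=\sum_iv_i\otimes a_{ij}$. Its transpose is denoted by $a^t$. The entries of all such matrices span $B$.

We shall apply the results of \cite{Lin,Ra,Su,Sw} in the following form; see \cite[\S\S5.2--5.4]{DNC}.

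\begin{theorem}\label{thm:classical}
For a Hopf algebra $H$ the following are equivalent: $\int_lH^*\ne0$; $\int_rH^*\ne0$; the comodule $H$ has a non-zero finite-dimensional quotient; there is a non-zero finite-dimensional injective $H$-comodule. In this case the antipode is bijective, and $\int_lH^*$ is spanned by a non-degenerate integral.
\end{theorem}

In particular, if $B^\op$ is a Hopf algebra with a non-zero integral, then so is $B$.

\subsection{Coinvariant tensors and their supports}\label{ssec:coinv}

Write $e\in V\otimes W$ as $\sum_{i=1}^rv_i\otimes w_i$ with $r$ minimal. The span of the $v_i$ is the \emph{left support} of $e$, and the span of the $w_i$ is its \emph{right support}. A priori these are only subspaces, even when $e$ is coinvariant.

\begin{definition}
We say that $B$ has \emph{enough coinvariants} if, for every comodule $V$, the map
\[
p_V\colon(V\otimes B)^{\co B}\to V,\qquad \textstyle\sum v\otimes b\mapsto\sum v\,\varepsilon(b),
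\]
is surjective.
\end{definition}

\begin{lemma}\label{lem:enough}
If $B$ has a right faithful left integral $\lambda$, then it has enough coinvariants.
\end{lemma}

\begin{proof}
For $v\in V$ and $y\in B$, set $e=v_0\otimes y_1\lambda(v_1y_2)$. By \eqref{eq:int},
\[
\rho(e)=v_0\otimes y_1\otimes v_1y_2\lambda(v_2y_3)=e\otimes1 .
\]
Moreover $p_V(e)=v_0\lambda(v_1y)$. Choose $y$ so that $\lambda(-\,y)$ agrees with $\varepsilon$ on the right support of $\rho(v)$. Then $p_V(e)=v$.
\end{proof}

\emph{For the rest of this subsection, $B$ has enough coinvariants.}

\begin{lemma}\label{lem:full}
For every finite-dimensional comodule $V$ there are a finite-dimensional comodule $W$ and a coinvariant $e\in V\otimes W$ whose left support is $V$.
\end{lemma}

\begin{proof}
Choose preimages $e_1,\dots,e_n$ under $p_V$ of a basis of $V$. They lie in $V\otimes Y$ for some finite-dimensional right coideal $Y$. Take $W=Y^{\oplus n}$ and $e=(e_1,\dots,e_n)$.
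\end{proof}

The \emph{left radical} of a linear map $\phi\colon X\otimes T\to Y$ is $\{x\in X\mid\phi(x\otimes T)=0\}$.

\begin{lemma}\label{lem:radical}
The left radical of a colinear map $\phi\colon X\otimes T\to Y$ is a subcomodule of $X$.
\end{lemma}

\begin{proof}
The left radical is the intersection of those of the restrictions of $\phi$ to $X\otimes T'$, where $T'$ runs over the finite-dimensional subcomodules of $T$. So we may assume that $T$ is finite-dimensional. Let $e\in T\otimes W$ be coinvariant with left support $T$. Then the left radical is the kernel of the colinear map $X\to Y\otimes W$, $x\mapsto(\phi\otimes\id)(x\otimes e)$.
\end{proof}

The next lemma says that, for pairings, a right support behaves like the whole subcomodule it generates.

\begin{lemma}\label{lem:transfer}
Let $e\in V\otimes W$ be coinvariant, and assume that its right support $W_0$ generates the comodule $W$. Let $\phi\colon W\otimes T\to Y$ be colinear. Then
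\[
T_1=\{t\in T\mid\phi(W_0\otimes t)=0\}
\]
is a subcomodule of $T$, and $\phi(W\otimes T_1)=0$.
\end{lemma}

\begin{proof}
The space $T_1$ is the kernel of the colinear map $T\to V\otimes Y$, $t\mapsto(\id\otimes\phi)(e\otimes t)$. By Lemma \ref{lem:radical}, the left radical of the restriction of $\phi$ to $W\otimes T_1$ is a subcomodule of $W$. It contains $W_0$, hence it is $W$.
\end{proof}

\begin{lemma}\label{lem:pairing}
Let $\pi\colon B\to D$ be a non-zero colinear map. For every finite-dimensional comodule $X$ there is a colinear map $\phi\colon X\otimes T\to D$, for a suitable comodule $T$, whose left radical is zero.
\end{lemma}

\begin{proof}
The right ideal $J=\{x\in B\mid\pi(xB)=0\}$ does not contain $1$, and it is a right coideal by Lemma \ref{lem:radical}. Given $x\in J$, choose a coinvariant $\sum_i x^i\otimes y^i\in J\otimes B$ with $\sum_i x^i\varepsilon(y^i)=x$. The element $\sum_i x^iy^i\in J$ is coinvariant, so it equals $\varepsilon(x)1$. Therefore $\varepsilon(J)=0$, and $J=0$.

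Now embed $X$ in $B^{\oplus m}$ for some $m$, take $T=B^{\oplus m}$, and set $\phi\big((x^i)_i\otimes(y^i)_i\big)=\sum_i\pi(x^iy^i)$.
\end{proof}

\subsection{The construction of the antipode}\label{ssec:growth}

We come to the key step.

\begin{proposition}\label{prop:key}
Assume that $B$ has enough coinvariants and that the comodule $B$ has a non-zero finite-dimensional quotient. Then the right support of every coinvariant $e\in V\otimes W$ is a subcomodule of $W$.
\end{proposition}

\begin{proof}
Let $\pi\colon B\to D$ be the given quotient, and put $d=\dim D$. Write $e=\sum_{i=1}^rv_i\otimes w_i$ with $r$ minimal, and let $W_0$ be the right support. We replace $W$ by the finite-dimensional subcomodule generated by $W_0$, and we must show that $\dim W=r$.

For $n\ge1$, inserting $e$ repeatedly in the middle gives the coinvariant
\[
e^{(n)}=\sum_{i_1,\dots,i_n}(v_{i_n}\otimes\dots\otimes v_{i_1})\otimes(w_{i_1}\otimes\dots\otimes w_{i_n})\in V^{\otimes n}\otimes W^{\otimes n},
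\]
whose right support is $W_0^{\otimes n}$. We claim that $W_0^{\otimes n}$ generates $W^{\otimes n}$, and we argue by induction on $n$. Apply Lemma \ref{lem:transfer} to $e$, with $T=W^{\otimes(n-1)}$ and with $\phi$ the projection of $W\otimes T$ onto its quotient by the subcomodule generated by $W_0^{\otimes n}$. The subcomodule $T_1$ contains $W_0^{\otimes(n-1)}$, so $T_1=T$ by induction. Hence $\phi=0$, as claimed.

Next, Lemma \ref{lem:pairing} provides a colinear map $\phi\colon W^{\otimes n}\otimes T\to D$ with zero left radical. Consider the subspace
\[
N=\{\phi(-\otimes t)\mid t\in T\}\subseteq\Hom_\Bbbk(W^{\otimes n},D).
\]
Since the left radical is zero, $W^{\otimes n}$ embeds in $\Hom_\Bbbk(N,D)$. By the claim, Lemma \ref{lem:transfer} applies to $e^{(n)}$, and it shows that the restriction map $N\to\Hom_\Bbbk(W_0^{\otimes n},D)$ is injective. Therefore
\[
(\dim W)^n\le d\,\dim N\le d^2\,r^n .
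\]
As $d$ does not depend on $n$, we conclude that $\dim W\le r$.
\end{proof}

\begin{theorem}\label{thm:core}
Assume that $B$ has enough coinvariants and that the comodule $B$ has a non-zero finite-dimensional quotient. Then $B$ is a Hopf algebra.
\end{theorem}

\begin{proof}
If $e\in\ker p_B$, then $\varepsilon$ vanishes on the right support of $e$. This support is a right coideal by Proposition \ref{prop:key}, so $e=0$. Thus $p_B$ is bijective, and we define
\[
S=(\varepsilon\otimes\id)\circ p_B^{-1}\colon B\to B .
\]

We first check that $S$ is a right antipode and an anti-bialgebra map. This implication is also part of \cite[Proposition 2.4]{AMS2}. Let $V$ be a comodule with basis $v_1,\dots,v_n$ and matrix $a$. By Lemma \ref{lem:full} and Proposition \ref{prop:key}, there is a coinvariant $\sum_iv_i\otimes w_i$, where $w_1,\dots,w_n$ is a basis of a comodule. If $b$ is the matrix of the latter, coinvariance reads $ab^t=1$.

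Fix $l$ and $j$, and apply the colinear maps $v_i\mapsto a_{li}$ and $w_i\mapsto b_{ji}$. We obtain a coinvariant $\sum_ia_{li}\otimes b_{ji}\in B\otimes B$, which $p_B$ sends to $a_{lj}$. Hence $S(a_{lj})=b_{jl}$. Since the elements $a_{lj}$ span $B$, it follows that, for all $x\in B$,
\[
x_1S(x_2)=\varepsilon(x)1,\quad \Delta S(x)=S(x_2)\otimes S(x_1),\quad\varepsilon S(x)=\varepsilon(x),\quad p_B^{-1}(x)=x_1\otimes S(x_2).
\]
For $x,y\in B$, the tensor $x_1\otimes y_1\otimes S(y_2)\otimes S(x_2)$ is coinvariant, hence so is $x_1y_1\otimes S(y_2)S(x_2)$. Its image under $p_B$ is $xy$. Therefore $S(xy)=S(y)S(x)$, and clearly $S(1)=1$.

Thus $K=S(B)$ is a sub-bialgebra stable under $S$. For $z=S(x)$ we have
\[
S(z_1)z_2=S(S(x_2))S(x_1)=S(x_1S(x_2))=\varepsilon(z)1,
\]
so $K$ is a Hopf algebra with antipode $S_K=S|_K$.

Let $\pi\colon B\to D$ be the given quotient, and choose $y\in B$ with $\pi(y)\ne0$. The map
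\[
B\to D\otimes B,\qquad x\mapsto\pi(xy_1)\otimes S(y_2),
\]
is colinear, because $y_1\otimes S(y_2)$ is coinvariant. It has finite-dimensional image and it does not vanish at $1$. Restricting it to $K$, we see that the comodule $K$ has a non-zero finite-dimensional quotient. By Theorem \ref{thm:classical}, $S_K$ is bijective.

Finally, set $S'=S_K^{-1}\circ S$. For $z=S(x)$,
\[
(S*S')(x)=z_2S_K^{-1}(z_1)=\varepsilon(x)1 .
\]
So $S$ has the left convolution inverse $\id$ and the right convolution inverse $S'$. These must coincide, and $S$ is an antipode.
\end{proof}

\subsection{The main theorem}\label{ssec:main}

We recall what we need from \cite[\S\S2.3--2.4]{AMS}. The space $B\oslash B$ is the quotient of $B\otimes B$ by the relations $xb_1\oslash yb_2=\varepsilon(b)\,x\oslash y$, and $i_B\colon B\to B\oslash B$ is the map $x\mapsto x\oslash1$. Its kernel is a left ideal. The space $\int_l\pred{B}$ consists of the functionals $f$ on $B\oslash B$ such that
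\begin{equation}\label{eq:new}
x_1f(x_2\oslash y)\oslash1=f(x\oslash y_1)y_2\oslash1\qquad\text{for all }x,y\in B.
\end{equation}
When $i_B$ is injective, this condition becomes
\begin{equation}\label{eq:strong}
x_1f(x_2\oslash y)=f(x\oslash y_1)y_2,
\end{equation}
and taking $y=1$ shows that $f\circ i_B\in\int_lB^*$. When $B$ is a Hopf algebra, $i_B$ is bijective and $f\mapsto f\circ i_B$ is a bijection $\int_l\pred{B}\to\int_lB^*$, by \cite[\S3.2]{AMS}.

\begin{theorem}[Larson--Sweedler theorem in arbitrary dimension]\label{thm:main}
Let $B$ be a bialgebra with a left integral $\lambda$ which is left faithful or right faithful. The following are equivalent.
\begin{enumerate}[label=(\arabic*)]
\item $B$ is a Hopf algebra.
\item $\int_lB^*=\Bbbk\lambda$.
\item $\int_lB^*$ is finite-dimensional.
\item $\int_rB^*\neq0$.
\item $i_B$ is injective and $\int_l\pred{B}\ne0$.
\item There is a non-zero finite-dimensional injective right $B$-comodule.
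\item The right comodule $B$ has a non-zero finite-dimensional quotient.
\end{enumerate}
In particular, $\int_lB^*$ is either one-dimensional or infinite-dimensional.
\end{theorem}

\begin{proof}
Condition (1) implies all the others, by Theorem \ref{thm:classical} and the facts just recalled. The implications (2)$\Rightarrow$(3) and (4)$\Rightarrow$(7) are clear.

(3)$\Rightarrow$(7). The map $\pi\colon B\to B$, $b\mapsto\lambda(b_1)b_2$, is colinear and non-zero. For every $g\in B^*$, the functional $g\circ\pi=\lambda*g$ is a left integral. So the transpose of $\pi$ has finite rank, and hence $\pi$ has finite rank too.

(5)$\Rightarrow$(7). Choose $f\in\int_l\pred{B}$ and $x\in B$ with $f(x\oslash-)\ne0$. The map $y\mapsto f(x\oslash y_1)y_2$ is colinear and non-zero. By \eqref{eq:strong}, its image is contained in the left support of $\Delta(x)$.

(6)$\Rightarrow$(7). A finite-dimensional injective comodule $I\neq0$ is a direct summand of some $B^{\oplus m}$, so there is a non-zero colinear map $B\to I$.

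(7)$\Rightarrow$(1). If $\lambda$ is right faithful, apply Lemma \ref{lem:enough} and Theorem \ref{thm:core}. If $\lambda$ is left faithful, the same argument applies to $B^\op$, which has the same coalgebra and the same integrals. So $B^\op$ is a Hopf algebra with a non-zero integral, and hence so is $B$.
\end{proof}

For the integrals in the pre-dual, no additional condition is needed.

\begin{corollary}\label{cor:predual}
A bialgebra $B$, of arbitrary dimension, is a Hopf algebra with a non-zero integral if and only if there is $f\in\int_l\pred{B}$ such that $f\circ i_B$ is non-degenerate. It is enough that $f\circ i_B$ be left faithful.
\end{corollary}

\begin{proof}
Suppose that $f\circ i_B$ is left faithful. It vanishes on the left ideal $\ker i_B$, so $i_B$ is injective. Then $f\circ i_B$ is a left integral and condition (5) of Theorem \ref{thm:main} holds. The converse follows from Theorem \ref{thm:classical} and the bijection $\int_l\pred{B}\cong\int_lB^*$.
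\end{proof}

\section{Some cases of interest}\label{sec:cases}

\subsection{One-sided Hopf algebras}

A \emph{right Hopf algebra} is a bialgebra with a \emph{right antipode}, that is, a linear map $S$ such that $b_1S(b_2)=\varepsilon(b)1$ for all $b$. Left Hopf algebras are defined symmetrically. In general $S$ need not be anti-multiplicative or anti-comultiplicative \cite{RT}, so Theorem \ref{thm:core} does not apply directly. We use a separate argument.

\begin{theorem}\label{thm:onesided}
A right Hopf algebra with a non-zero right integral is a Hopf algebra. The same holds for a left Hopf algebra with a non-zero left integral.
\end{theorem}

\begin{proof}
The second statement is the first one for $B^{\op,\cop}$. Let $S$ be a right antipode and let $\mu\ne0$ be a right integral.

\emph{Step 1: $\mu$ is right faithful.} For $x,y\in B$, define
\[
\phi_y(x)=\mu(x_1y)x_2=\mu(x_1y_1)x_2y_2S(y_3)=\mu(xy_1)S(y_2).
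\]
The first expression shows that $\phi_y$ is colinear and that $\varepsilon\phi_y(x)=\mu(xy)$. The last one shows that $\phi_y$ has finite rank. Together they give
\[
J\coloneqq\{x\in B\mid\mu(xB)=0\}=\bigcap_{y\in B}\ker\phi_y .
\]
Thus $J$ is a proper right ideal and a right coideal. For $x\in J$ it contains $x_1S(x_2)=\varepsilon(x)1$. Hence $\varepsilon(J)=0$, and $J=0$.

\emph{Step 2: the kernel of the Galois map.} The map $\beta\colon x\otimes y\mapsto x_1\otimes x_2y$ is colinear when its target is given the coaction $\id\otimes\Delta$. So $Z=\ker\beta$ is a subcomodule of $B\otimes B$. Let $N$ be the sum of the left supports of the elements of $Z$. By Step 1, $N$ is the image of the colinear map
\[
Z\otimes B\to B,\qquad\Big(\sum_iw^i\otimes y^i\Big)\otimes b\mapsto\sum_iw^i\mu(y^ib).
\]
Hence $N$ is a subcomodule, and we set $\overline B=B/N$. For $\sum_iw^i\otimes y^i\in Z$ and $x\in B$ we have
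\[
\sum_i\mu(xw^i)y^i=\sum_i\mu(x_1w^i_1)\,x_2w^i_2y^i=0 .
\]
So $\mu(BN)=0$, and $\langle x,\overline w\rangle=\mu(xw)$ defines a colinear pairing $B\otimes\overline B\to\Bbbk$.

For $y\in B$, the tensor $e=y_1\otimes S(y_2)$ satisfies $\beta(e)=y\otimes1$. Therefore
\[
\rho(e)-e\otimes1\in Z\otimes B\subseteq N\otimes B\otimes B,
\]
which means that $\overline{y_1}\otimes S(y_2)$ is coinvariant in $\overline B\otimes B$.

\emph{Step 3: duals of the injective comodules.} The comodule $B$ is a direct sum of injective comodules with simple essential socle \cite[\S2.4]{DNC}. Let $I$ be one of them. By Step 1, some $\phi_y$ does not vanish on the socle of $I$, so it is injective on $I$. Hence $I$ has a finite basis $x^1,\dots,x^n$. As $I$ is an injective comodule, there is a colinear map $r\colon B\to I$ with $r\phi_y|_I=\id_I$. Write
\[
c=\overline{y_1}\otimes r(S(y_2))=\sum_it^i\otimes x^i\in\overline B\otimes I .
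\]
This tensor is coinvariant by Step 2. For $x\in I$ we have $\sum_i\langle x,t^i\rangle x^i=r\phi_y(x)=x$, so $\langle x^i,t^j\rangle=\delta_{ij}$. It follows that the span of the $t^i$ is the image of the colinear map
\[
\overline B\to\overline B,\qquad w\mapsto\sum_it^i\langle x^i,w\rangle .
\]
So this span is a comodule with basis $t^1,\dots,t^n$. Let $b$ be its matrix and let $a$ be the matrix of $I$. The coinvariance of $c$ reads $ba^t=1$, and the colinearity of the pairing reads $a^tb=1$.

\emph{Step 4: conclusion.} The Galois map of $B^\op$ is $x\otimes z\mapsto x_1\otimes zx_2$. On $I\otimes B\cong B^{\oplus n}$ it is right multiplication of row vectors by $a^t$, which is bijective by Step 3. So $B^\op$ is a Hopf algebra with a non-zero integral, and hence so is $B$.
\end{proof}

In \cite[\S3.2]{AMS}, the space $\int_l\pred{B}$ is described for the right Hopf algebras whose right antipode is an anti-bialgebra map. By \cite{Sa} and \cite{AMS2}, these are exactly the bialgebras for which $i_B$ is bijective. We can now compute this space.

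\begin{corollary}
Let $B$ have a right antipode $S$ which is an anti-bialgebra map. If $B$ is not a Hopf algebra, then $\int_l\pred{B}=0$. In all cases $\dim\int_l\pred{B}\le1$.
\end{corollary}

\begin{proof}
For $v$ in a comodule $V$, the tensor $v_0\otimes S(v_1)$ is coinvariant and $p_V$ sends it to $v$. So $B$ has enough coinvariants. If $\int_l\pred{B}\ne0$, then the proof of (5)$\Rightarrow$(7) in Theorem \ref{thm:main}, which does not use $\lambda$, provides a non-zero finite-dimensional quotient of $B$. By Theorem \ref{thm:core}, $B$ is a Hopf algebra, and then $\int_l\pred{B}\cong\int_lB^*$ is one-dimensional.
\end{proof}

\subsection{The cosemisimple case}

\begin{corollary}
Let $B$ be a cosemisimple bialgebra, and let $h\colon B\to\Bbbk1\cong\Bbbk$ be the projection along the other simple subcoalgebras. Then $B$ is a Hopf algebra if and only if it has a one-sided antipode, if and only if $h$ is left faithful or right faithful.
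\end{corollary}

\begin{proof}
The functional $h$ is both a left and a right integral. Apply Theorems \ref{thm:onesided}, \ref{thm:main} and \ref{thm:classical}.
\end{proof}

\subsection{The weakly finite case}

A faithful integral always produces half of an antipode.

\begin{lemma}\label{lem:half}
A bialgebra with a right faithful left integral $\lambda$ is a right Hopf algebra.
\end{lemma}

\begin{proof}
For each simple subcoalgebra $C$, choose $y\in B$ such that $\lambda(-\,y)=\varepsilon$ on $C$, and set $T(c)=y_1\lambda(cy_2)$ for $c\in C$. Then $c_1T(c_2)=\lambda(cy)1=\varepsilon(c)1$. This defines $T$ on the coradical, and we extend it linearly to $B$. The map $\id*T$ agrees with the convolution unit on the coradical, so it is convolution invertible by Takeuchi's lemma \cite[Lemma 5.2.10]{Mo}. Thus $T*(\id*T)^{-1}$ is a right antipode.
\end{proof}

\begin{remark}\label{rem:wf}
Suppose that $B$ is \emph{weakly finite}, that is, $ab=1$ implies $ba=1$ in every $M_n(B)$. This holds, for instance, if $B$ is Noetherian. Applying a right antipode $S$ entrywise to the matrix $a$ of a comodule gives $aS(a)=1$, hence $S(a)a=1$, so $S$ is an antipode. By Lemma \ref{lem:half}, applied to $B$ or to $B^\op$, the conditions of Theorem \ref{thm:main} are then automatic.
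\end{remark}

\section{Examples}\label{sec:examples}

\subsection{A non-degenerate integral without an antipode}

Let $E=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and let $B$ be the algebra generated by the entries of a $2\times2$ matrix $u$, subject to $uEu^t=E$. It is a bialgebra with $\Delta(u_{ij})=\sum_ku_{ik}\otimes u_{kj}$ and $\varepsilon(u_{ij})=\delta_{ij}$. Up to reversing the comultiplication, it is the case $q=1$ of the bialgebra of \cite{RT}.

\begin{proposition}\label{prop:counter}
Over every field, $B$ has a non-degenerate left integral and a right antipode, but it is not a Hopf algebra.
\end{proposition}

\begin{proof}
Put $x_i=u_{i1}$ and $y_i=u_{i2}$; in this proof the subscripts are matrix indices. The relations read
\[
y_ix_j=x_iy_j-E_{ij}\qquad(i,j\in\{1,2\}).
\]
These rewriting rules have no ambiguities. By the diamond lemma \cite{Be}, the words
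\[
x_{i_1}\cdots x_{i_a}\,y_{i_{a+1}}\cdots y_{i_{a+b}}\qquad(a,b\ge0)
\]
form a basis of $B$. Let $B_{a,b}$ be the span of those with given $a$ and $b$. The formula
\[
\Delta(u_{i_1j_1}\cdots u_{i_nj_n})=\sum_{k_1,\dots,k_n}u_{i_1k_1}\cdots u_{i_nk_n}\otimes u_{k_1j_1}\cdots u_{k_nj_n}
\]
shows that $B=\bigoplus_{a,b}B_{a,b}$ is a decomposition into left coideals.

For $a+b=2m$, let $\lambda_{a,b}$ vanish on the summands other than $B_{a,b}$ and send the basis word above to $\prod_{s=1}^mE_{i_s,\,i_{2m+1-s}}$. Applying $uEu^t=E$ from the middle outwards, we find
\[
\sum_{k_1,\dots,k_{2m}}u_{i_1k_1}\cdots u_{i_{2m}k_{2m}}\prod_{s=1}^mE_{k_s,\,k_{2m+1-s}}=\prod_{s=1}^mE_{i_s,\,i_{2m+1-s}} .
\]
So each $\lambda_{a,b}$ is a left integral, and so is any sum of them, finite or not. They are linearly independent, hence $B$ is not a Hopf algebra by Theorem \ref{thm:classical}.

For $n\ge1$, choose $a_n,b_n\ge0$ with $a_n+b_n=2^n$, in such a way that every natural number occurs infinitely often among the $a_n$ and infinitely often among the $b_n$. We show that $\lambda=\sum_n\lambda_{a_n,b_n}$ is non-degenerate.

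Let $0\neq z=\sum_{a'+b'\le m}z_{a',b'}$ with $z_{a',b'}\in B_{a',b'}$, and fix $(a,b)$ with $z_{a,b}\ne0$. Choose $n$ with $a_n=a$ and $2^{n-1}>m$, and put $r=2^n-a-b$. If $w$ is a word of length $r$ in $y_1,y_2$, then $z_{a',b'}w\in B_{a',b'+r}$ and
\[
2^{n-1}<a'+b'+r<2^{n+1}.
\]
So $(a',b'+r)$ is one of the chosen pairs only if it is $(a_n,b_n)=(a,b+r)$. Thus
\[
\lambda(zw)=\lambda_{a_n,b_n}(z_{a,b}w).
\]
Let $(i_1,\dots,i_{a+b})$ be the index sequence of a word occurring in $z_{a,b}$ with coefficient $\gamma\neq0$. Since $a+b<2^{n-1}$, we can extend it to a sequence of length $2^n$ with $i_{2^n+1-s}=3-i_s$ for all $s$. Take $w=y_{i_{a+b+1}}\cdots y_{i_{2^n}}$. As $E_{11}=E_{22}=0$, no other word of $z_{a,b}$ contributes, and $\lambda(zw)=\pm\gamma\ne0$.

Hence $\lambda$ is right faithful. Choosing $n$ with $b_n=b$, and multiplying on the left by a word in $x_1,x_2$, one shows in the same way that it is left faithful. The right antipode is provided by Lemma \ref{lem:half}.
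\end{proof}

\begin{remark}
This example shows that the right integral in Theorem \ref{thm:onesided} cannot be replaced by a left one. The summands $B_{a,b}$ are finite-dimensional injective \emph{left} comodules, so the side cannot be changed in conditions (6) and (7) of Theorem \ref{thm:main} either. Nor can faithfulness be dropped: the bialgebra $\Bbbk[X]$, with $X$ group-like, satisfies conditions (2)--(7), but it has no antipode.
\end{remark}

\subsection{Integrals in \texorpdfstring{$\pred{B}$}{the pre-dual} and integrals on the coalgebra \texorpdfstring{$B\oslash B$}{of fractions}}

The space $B\oslash B$ is a coalgebra with distinguished group-like element $1\oslash1$. It is shown in \cite[\S2.3]{AMS} that $\int_l\pred{B}$ is contained in the space $\int_l(B\oslash B)^*$ of functionals satisfying the analogue of \eqref{eq:int}, and the authors ask for a bialgebra where the inclusion is strict.

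\begin{example}
Let $M=\langle p,q,c\mid pc=qc\rangle$ and $B=\Bbbk M$. Then $B\oslash B$ has a basis of group-like elements, namely the classes of $M\times M$ under the equivalence relation generated by $(s,t)\sim(sm,tm)$. So $\int_l(B\oslash B)^*$ is spanned by the characteristic function $\delta$ of the class of $(1,1)$. By \eqref{eq:new}, $\delta$ belongs to $\int_l\pred{B}$ only if $(s,t)\sim(1,1)$ implies $(s,1)\sim(t,1)$. Now
\[
(pp,qp)\sim(p,q)\sim(pc,qc)\sim(1,1).
\]
The defining relation of $M$ preserves the length $|s|$ of a word and the positions of the letter $c$, and it only alters letters that immediately precede a $c$. Hence the condition
\[
|s|=|t|+2\quad\text{and}\quad s\text{ begins with }pp\text{ or }pq
\]
is well defined on $M\times M$, and it is invariant under $\sim$. It holds for $(pp,1)$ and fails for $(qp,1)$. Therefore $\int_l\pred{B}=0$, whereas $\int_l(B\oslash B)^*=\Bbbk\delta$.
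\end{example}

One case is left open by our results. We do not know whether Theorems \ref{thm:core} and \ref{thm:onesided} have a common generalisation, that is, whether every right Hopf algebra with a non-zero finite-dimensional injective right comodule is a Hopf algebra.

\end{document}
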